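# Cohesive powers of ω: the exact range of shuffles and a Tennenbaum theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\nu=\omega+\zeta\eta+\omega^*$. Shafer proved that if $X$ is a Boolean combination of $\Sigma_2$ sets, then some computable copy of $\omega$ has cohesive power $\omega+\sigma(X\cup\{\nu\})$ over every $\Delta_2$ cohesive set. For finite $X$ he also obtained $\omega+\sigma(X)$. We show that the first conclusion holds exactly when $X$ is $\Sigma_4$, and the second exactly when $X$ is limitwise monotonic relative to $0''$. We determine exactly which cohesive sets can replace the $\Delta_2$ sets. We also show that the sets of finite block sizes that can be prescribed over all cohesive sets at once are exactly the $\Pi_3$ sets. Consequently there is a computable copy of $\omega$ all of whose cohesive powers have degree spectrum $\{\mathbf d:\mathbf d''\ge\mathbf 0'''\}$. These results answer two questions of Gonzalez and Shafer.

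## 1. Introduction

An infinite set $C\subseteq\mathbb N$ is *cohesive* if no c.e. set splits it into two infinite pieces. The *cohesive power* $\prod_C\mathcal A$ of a computable structure $\mathcal A$ consists of the partial computable functions into $\mathcal A$ that are defined on almost all of $C$. Equality and relations are evaluated on almost all of $C$ [2]. Here "almost all" means all but finitely many.

We write $\omega,\zeta,\eta$ for the order types of $\mathbb N,\mathbb Z,\mathbb Q$, and $\omega^*$ for the reverse of $\omega$. The product $\alpha\beta$ is the sum of $\beta$ copies of $\alpha$. Put
$$\nu=\omega+\zeta\eta+\omega^*.$$
Positive integers are identified with finite order types. For a nonempty countable set $\mathcal S$ of nonempty order types, the *shuffle* $\sigma(\mathcal S)$ is a sum of members of $\mathcal S$, indexed by $\mathbb Q$, in which each member occurs densely. It is unique up to isomorphism.

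A *block* of a linear order is a class of the relation "there are finitely many points between $x$ and $y$". We write $\operatorname{Bl}(\mathcal A)$ for the set of sizes of the finite blocks of $\mathcal A$.

### Previous results

Improving a theorem of Dimitrov, Harizanov, Morozov, Shafer, Soskova and Vatev [3, Theorem 6.10], Shafer proved the following.

**Theorem (Shafer [9, Theorem 4.5]).** *Let $X\subseteq\mathbb N\setminus\{0\}$ be a Boolean combination of $\Sigma_2$ sets. There is a computable copy $\mathcal L$ of $\omega$ with $\prod_C\mathcal L\cong\omega+\sigma(X\cup\{\nu\})$ for every $\Delta_2$ cohesive $C$. If $X$ is finite and nonempty, the same holds for $\omega+\sigma(X)$.*

Gonzalez and Shafer [4] record this as the most general known result of its kind, and observe that all the order types it produces have computable copies. They construct a computable linear order such that, for every presentation $\mathcal P$ of any of its cohesive powers, $\mathcal P''$ has PA degree relative to $0''$. For copies of $\omega$ they leave two questions open [4, §1].

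1. Can "Boolean combination of $\Sigma_2$ sets" be improved to "$\Pi_3$ set"?
2. Is there a computable copy of $\omega$ whose cohesive power has no computable presentation for some cohesive set? For all cohesive sets?

### New results

Let $B$ be the busy beaver function: $B(u)$ is the maximum of $u$ and the running times of the halting computations $\varphi_e(0)$ with $e\le u$.

**Definition.** A cohesive set $C$ is *tame* if the following holds. Whenever $\alpha,\beta$ are partial computable functions, defined on almost all of $C$, with $B(\alpha(n))\le\beta(n)$ for almost all $n\in C$, the function $\alpha$ is bounded on $C$.

Every $\Delta_2$ cohesive set is tame, by Theorem B below.

A set is *$Z$-limitwise monotonic* if it is the range of a function $F\colon\mathbb N\to\mathbb N$ for which $\{\langle p,j\rangle:j<F(p)\}$ is c.e. in $Z$. For example, every nonempty $\Sigma_3$ set is $0''$-limitwise monotonic.

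**Theorem A.** *Let $X\subseteq\mathbb N\setminus\{0\}$ and $Y\subseteq\{\omega,\omega^*,\zeta,\nu\}$, with $X\cup Y\neq\emptyset$. Put $\tau=\omega+\sigma(X\cup Y)$. The following are equivalent.*

1. *There is a computable copy $\mathcal L$ of $\omega$ with $\prod_C\mathcal L\cong\tau$ for every tame cohesive $C$, and hence for every $\Delta_2$ cohesive $C$.*
2. *$\tau\cong\prod_C\mathcal A$ for some computable linear order $\mathcal A$ and some $\Delta_2$ cohesive $C$.*
3. *Either $Y\ne\emptyset$ and $X$ is $\Sigma_4$, or $Y=\emptyset$ and $X$ is $0''$-limitwise monotonic.*
4. *$\tau$ has a $0'$-computable copy.*

The cases $Y=\{\nu\}$ and $Y=\emptyset$ are the sharp forms of the two parts of Shafer's theorem. The class of cohesive sets in (1) is sharp as well.

**Theorem B.**

1. *If a cohesive set $C$ is not tame, then for every computable copy $\mathcal L$ of $\omega$, the power $\prod_C\mathcal L$ has an initial segment of type $\omega+\zeta\eta$. In particular it has none of the types $\tau$ of Theorem A, except possibly $\omega+\sigma(\{\zeta\})=\omega+\zeta\eta$.*
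2. *A set $Z$ computes a cohesive set that is not tame if and only if $Z\ge_T0'$ and $Z'$ has PA degree relative to $0''$. In particular, every $\Delta_2$ cohesive set is tame.*

Thus $C$ is tame if and only if $\omega+\eta$ is the power over $C$ of some computable copy of $\omega$.

For $\Pi_3$ sets we can determine the order type over every cohesive set. Put
$$\iota_C=\begin{cases}\omega&\text{if $C$ is tame,}\\ \omega+\zeta\eta&\text{otherwise.}\end{cases}$$

**Theorem C.** *For $X\subseteq\mathbb N\setminus\{0\}$, the following are equivalent.*

1. *$X$ is $\Pi_3$.*
2. *There is a computable copy $\mathcal L$ of $\omega$ with $\prod_C\mathcal L\cong\iota_C+\sigma(X\cup\{\nu\})$ for every cohesive $C$.*
3. *There is a computable linear order $\mathcal A$ with $\operatorname{Bl}(\prod_C\mathcal A)=X$ for every $\Pi_2$ cohesive $C$.*

**Corollary D.** *There is a computable copy $\mathcal L$ of $\omega$ such that, for every cohesive $C$ and every set $Z$,*
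$$Z\text{ computes a copy of }\textstyle\prod_C\mathcal L\iff Z''\ge_T0'''.$$
*In particular, no cohesive power of $\mathcal L$ has a computable copy.*

Both questions therefore have positive answers. Corollary D also strengthens the theorem of [4] on arbitrary linear orders, replacing a PA degree relative to $0''$ by $0'''$.

### Method

We work inside the cohesive power of arithmetic. Truncating the $a$th member of a sequence of infinite orders at $B(a)$ makes it finite, so the sum of the truncations is a copy of $\omega$. Over a tame set, the truncation removes nothing when $a$ is nonstandard. A nonstandard $a$ then serves as a parameter for evaluating $\Sigma_3$ statements.

Several ingredients have precedents.

- Lemma 1(b) is a form of the Paris–Kirby argument that $\Sigma_1$ collection fails among $\Sigma_1$-definable elements [8]. See Shavrukov [10] for cohesive powers.
- Sequences of finite orders whose cohesive products have no maximum, and the compatibility of powers with sums, appear in [3].
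- Lemma 3 adapts the usual construction of computable shuffles [1, 5, 7].
- The proof of Theorem B(2) follows the method of Jockusch and Stephan [6].

## 2. The cohesive power of arithmetic

We adopt the convention that a computation with output $y$ takes at least $y$ steps. Finite objects are coded by numbers.

Give $\mathbb N$ a symbol for every total computable function and every computable relation. Fix a cohesive set $C$. Let $M=M_C$ consist of the classes $[\alpha]$ of partial computable functions defined on almost all of $C$, modulo agreement on almost all of $C$. Interpret functions pointwise, and interpret relations by their truth on almost all of $C$.

For a computable linear order $\mathcal A$, the power $\prod_C\mathcal A$ is its interpretation $\mathcal A^M$ in $M$. Likewise, a uniformly computable sequence $(\mathcal A_a)_{a\in\mathbb N}$ gives an order $\mathcal A_a^M$ for every $a\in M$.

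We use two standard facts [3, 10].

**(Ł)** If $\theta$ is $\Sigma_1$ or $\Pi_1$, then $M\models\theta([\alpha_1],\dots,[\alpha_k])$ if and only if $\theta(\alpha_1(n),\dots,\alpha_k(n))$ holds for almost all $n\in C$.

**(T)** Every $\Pi_2$ sentence true in $\mathbb N$ is true in $M$.

To prove (Ł), use induction on formulas. Existential witnesses are found by a partial computable search. Negation is handled by cohesiveness, since the set of $n$ at which the parameters converge and satisfy a given $\Sigma_1$ formula is c.e. Fact (T) follows from (Ł).

In particular, the defining equations of computable constructions hold in $M$, as does the least number principle for computable relations.

The constant functions form an initial segment $\mathbb N$ of the countable order $M$. Its members are called *standard*. The element $[\alpha]$ is standard exactly when $\alpha$ is bounded on $C$; otherwise $\alpha(n)\to\infty$ along $C$. Put $c=[\mathrm{id}]$.

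If $b$ is nonstandard, then $[0,b]\subseteq M$ has type $\nu$. Indeed, its first block has type $\omega$, its last has type $\omega^*$, and all others have type $\zeta$. If $x<y$ lie in different blocks, then $\lfloor(x+y)/2\rfloor$ lies in a block strictly between them.

A property of $s$ holds *eventually* if it holds for all sufficiently large $s\in M$. Define a computable function
$$\kappa(d,s)=\min\bigl(\{s\}\cup\{e\le s:\varphi_e(d)\text{ halts in exactly }s\text{ steps}\}\bigr).$$
If $\varphi_e(d)$ halts in exactly $s$ steps, then $\kappa(d,s)\le e$. In $\mathbb N$ we have
$$B(u)=\max\{s:\kappa(0,s)\le u\}.$$
For $d\in M$, put
$$I_d=\{u\in M:\kappa(d,s)>u\text{ eventually}\},\qquad I=I_0.$$

**Lemma 1.**

- (a) *Each $I_d$ is an initial segment of $M$ that contains $\mathbb N$ and is closed under successor.*
- (b) *$I_c=\mathbb N$.*
- (c) *$I\ne M$.*
- (d) *$C$ is tame if and only if $I=\mathbb N$.*

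*Proof.* (a) Clearly $I_d$ is an initial segment. By (T), for each $u\in M$ there are at most two $s\in M$ with $\kappa(d,s)=u$. Hence $0\in I_d$, and $u\in I_d$ implies $u+1\in I_d$.

(b) Let $t=[\varphi_e]$ be any element of $M$. Let $s$ be represented by the running time of $\varphi_e(n)$, as a function of $n$. Then $s\ge t$ and $\kappa(c,s)\le e$. Thus $\kappa(c,s)$ is standard for cofinally many $s$, and $I_c$ has no nonstandard element.

(c) Choose a total computable $f$ with $\varphi_{f(e,n)}(0)\simeq\varphi_e(n)$. Put $b=[n\mapsto\max_{e\le n}f(e,n)]$. Given $t=[\varphi_e]$, let $s$ be represented by the running time of $\varphi_{f(e,n)}(0)$. Then $s\ge t$ and $\kappa(0,s)\le b$. Hence $b\notin I$.

(d) The inequality $B(u)\le t$ is expressed by the $\Pi_1$ formula $\forall s>t\ (\kappa(0,s)>u)$. By (Ł), $[\alpha]\in I$ exactly when some $[\beta]\in M$ satisfies $B(\alpha(n))\le\beta(n)$ for almost all $n\in C$. ∎

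## 3. Three constructions

None of the constructions in this section depends on $C$.

### Truncation

**Lemma 2.** *Let $\mathcal A_a=(\mathbb N,<_a)$, for $a\in\mathbb N$, be uniformly computable linear orders. There is a computable copy $\mathcal L$ of $\omega$ such that, for every cohesive $C$,*
$$\prod\nolimits_C\mathcal L\;\cong\;\iota_C+\sum_{a\in M\setminus I}\mathcal A_a^M .$$

*Proof.* Consider the c.e. set
$$W=\{(a,x):x\le B(a)\}=\{(a,x):\exists s\ge x\ (\kappa(0,s)\le a)\}.$$
Order it first by $a$ and then by $<_a$. It is an $\omega$-sum of nonempty finite orders, so it has type $\omega$. Let $h\colon\mathbb N\to W$ be a computable bijection, and let $\mathcal L$ be the pullback of this order along $h$. Then $\mathcal L$ is a computable copy of $\omega$.

The assertion that $h$ is an order isomorphism onto $W$ is $\Pi_2$. By (T),
$$\mathcal L^M\cong\sum_{a\in M}(L_a,<_a),\qquad L_a=\{x\in M:\exists s\in M\ (s\ge x\wedge\kappa(0,s)\le a)\}.$$

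If $a\notin I$, then $\kappa(0,s)\le a$ for cofinally many $s$. So $L_a=M$, and the summand is $\mathcal A_a^M$.

Suppose $a\in I$. The set $\{s\in M:\kappa(0,s)\le a\}$ is bounded and contains $a$. By (T) it has a largest element $b\ge a$, and $L_a=[0,b]$. Again by (T), the computable sorting map
$$x\mapsto|\{y\le b:y<_ax\}|$$
is an isomorphism from $([0,b],<_a)$ to $([0,b],<)$. If $a$ is standard, then $b=B(a)$ by (T), and the summand is finite. If $a$ is nonstandard, the summand has type $\nu$.

Thus the standard $a$ contribute $\omega$. If $C$ is tame, they exhaust $I$. Otherwise $I\setminus\mathbb N$ is nonempty and closed under successor and predecessor, so it has type $\zeta\delta$ for some nonempty countable $\delta$. Its contribution is $\nu\zeta\delta$. Since $\nu\zeta\cong\zeta\eta$ and $\eta\delta\cong\eta$, this is $\zeta\eta$. ∎

For example, take every $\mathcal A_a$ to be one fixed computable copy of $\eta$. By (T), each $\mathcal A_a^M$ is dense without endpoints. So the power is $\iota_C+\eta$ over every cohesive set.

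### Shuffles from approximations

A *template* is a computable function assigning to each $a,p,s\in\mathbb N$ a finite set $D(a,p,s)\subseteq\mathbb Q$, given as a list, such that:

- **(D1)** $0\in D(a,0,s)$;
- **(D2)** $D(a,p,s)\cap D(a,p,s+1)$ is a convex, possibly empty, subset of $D(a,p,s)$.

Condition (D2) is automatic if all values of $D$ are intervals of integers. For $a,p\in M$, put
$$D_\infty(a,p)=\{q\in\mathbb Q^M:q\in D(a,p,s)\text{ eventually}\}.$$
Let $\mathcal S_a$ be the set of order types of the nonempty sets $D_\infty(a,p)$, for $p\in M$. It is nonempty by (D1).

**Lemma 3.** *For every template there are uniformly computable linear orders $\mathcal A_a$ with domain $\mathbb N$ such that $\mathcal A_a^M\cong\sigma(\mathcal S_a)$ for every cohesive $C$ and every $a\in M$. The statement also holds with $\mathbb N$ in place of $M$, and that version relativizes to any oracle.*

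*Proof.* Fix $a\in\mathbb N$. At stage $s$ we have a finite linearly ordered set of *cells*, each with a permanent *label* in $\mathbb N$. A cell with label $p$ holds exactly one *point* at each *position* $q\in D(a,p,s)$, and no other points. Points are ordered first by cell and then by position.

At stage $0$ there is one cell, with label $0$ and the required points. Pass from stage $s$ to stage $s+1$ as follows.

1. From each cell, with label $p$ say, release the points whose positions are not in $D(a,p,s+1)$. Put each released point at position $0$ of its own new cell with label $0$. By (D2), no released point lies between two retained points of the same cell. So we can place the new cells beside the old one without changing the order of the points. If no point is retained, place them all on the left.
2. Insert new cells with labels $0,\dots,s$ between every two consecutive cells, and at both ends.
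3. Add fresh points so that each cell, with label $p$ say, has a point at every position in $D(a,p,s+1)$.

Number the cells, and separately the points, in order of creation. Every stage creates a point, by (D1), and no order relation ever changes. The points therefore form a computable order $\mathcal A_a$ on $\mathbb N$, uniformly in $a$.

Call the pair consisting of a point's cell and position its *location*. The state at stage $s$ is a computable function of $(a,s)$. The following facts are expressed by true $\Pi_2$ sentences, so they hold in $M$ for every $a\in M$.

- (i) The cells are linearly ordered. Every cell and every point is present at some stage, and remains present afterwards. At each stage $s$, location is an order isomorphism from the points present onto the lexicographically ordered pairs $(\gamma,q)$, where $\gamma$ is a cell present and $q\in D(a,\operatorname{label}(\gamma),s)$.
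- (ii) If a point has different locations at stages $s<t$, then its location never changes after stage $t$. This holds because, by (D1), a released point is never released again.
- (iii) Suppose a point has location $(\gamma,q)$ at stage $s$, and $q\in D(a,\operatorname{label}(\gamma),r)$ for all $r$ with $s\le r\le t$, where $t\ge s$. Then it has the same location at stage $t$.
- (iv) For every $p$, there are cells with label $p$ between any two cells, and on both sides of any cell.

By (ii), every point of $\mathcal A_a^M$ has an eventual location $(\gamma,q)$. By (i), $q\in D_\infty(a,\operatorname{label}(\gamma))$. Conversely, by (i) and (iii), every such pair is the eventual location of exactly one point. Comparing two points at a sufficiently late stage gives
$$\mathcal A_a^M\cong\sum_\gamma D_\infty(a,\operatorname{label}(\gamma)).$$
Delete the empty summands. By (iv), the remaining index order is countable, dense and without endpoints, and each member of $\mathcal S_a$ occurs densely. The sum is therefore $\sigma(\mathcal S_a)$.

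The same argument works in $\mathbb N$, relative to any oracle, without using (T). ∎

**Proposition 4.** *For every template there is a computable copy $\mathcal L$ of $\omega$ with the following property. If $C$ is cohesive and $\mathcal S_a=\mathcal S$ for all nonstandard $a\in M$, then*
$$\prod\nolimits_C\mathcal L\cong\iota_C+\sigma(\mathcal S).$$

*Proof.* Apply Lemma 2 to the orders of Lemma 3. By Lemma 1, $M\setminus I$ is a nonempty set of nonstandard elements. A sum of copies of $\sigma(\mathcal S)$ over a nonempty countable order is again $\sigma(\mathcal S)$: the combined index order has type $\eta$, and each member of $\mathcal S$ still occurs densely. ∎

### Approximating $\Sigma_3$ sets

In $\mathbb N$, eventual truth of a computable relation defines only $\Sigma_2$ sets. In $M$ it reaches one level higher.

**Lemma 5.** *Let $P\subseteq\mathbb N$ be $\Sigma_3$. There is a computable relation $G(a,d,x,s)$ such that the following hold for every cohesive $C$, every nonstandard $a\in M$, and all $d,x\in M$.*

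- (a) *If $x$ is standard and $x\in P$, then $G(a,d,x,s)$ holds eventually.*
- (b) *If $I_d=\mathbb N$ and $G(a,d,x,s)$ holds eventually, then $x$ is standard and $x\in P$.*

*Proof.* Write $P=\{x:\exists v\,\forall y\,\exists z\,R(x,v,y,z)\}$ with $R$ computable. Suppressing the parameters $a,d,x$, define computable relations
$$\begin{aligned}
E(u,t)&\iff x\le u\le t\ \wedge\ \exists v\le u\ \forall y\le a\ \exists z\le t\ R(x,v,y,z),\\
H(t,s)&\iff\exists u\le t\ \bigl(E(u,t)\wedge\forall r\in[t,s]\ (\kappa(d,r)>u)\bigr).
\end{aligned}$$
Define a marker $m$ and the relation $G$ by recursion:
$$m(0)=0,\qquad G(s)\iff H(m(s),s),\qquad m(s+1)=\begin{cases}m(s)&\text{if }G(s),\\ s+1&\text{otherwise.}\end{cases}$$
By (T), these definitions and the following facts hold in $M$:

- $m(s)\le s$;
- if $G(s_1)$ fails and $s>s_1$, then $m(s)>s_1$;
- if $s\ge s_0$ and $G$ holds throughout $[s_0,s)$, then $m(s)=m(s_0)$.

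(a) Let $v\in\mathbb N$ witness $x\in P$, and put $u=\max(x,v)$. Apply (T) to the true sentence
$$\forall a\ \exists t\ \forall y\le a\ \exists z\le t\ R(x,v,y,z).$$
It follows that $E(u,t)$ holds for all sufficiently large $t\in M$. Also $u\in I_d$, since $u$ is standard.

Choose $t_0\in M$ such that $E(u,t)$ and $\kappa(d,t)>u$ for all $t\ge t_0$. Then $H(t,s)$ holds whenever $t_0\le t\le s$. If $G$ never fails from $t_0$ on, we are done. If it fails at some $s_1\ge t_0$, then $t_0\le m(s)\le s$ for all $s>s_1$, so $G(s)$ holds for all $s>s_1$.

(b) Suppose $G(s)$ holds for all $s\ge s_0$, and put $t=m(s_0)$. Then $m(s)=t$, and hence $H(t,s)$, for all $s\ge s_0$. Let $u\in M$ be least with $E(u,t)$. Every witness to $H(t,s)$ is at least $u$, so $\kappa(d,r)>u$ for all $r\ge t$. Thus $u\in I_d=\mathbb N$.

By $E(u,t)$, the element $x$ is standard, and there is a standard $v$ with
$$M\models\forall y\le a\ \exists z\,R(x,v,y,z).$$
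Every standard $y$ is below $a$. By (Ł), $\mathbb N\models\exists z\,R(x,v,y,z)$ for every $y\in\mathbb N$. Hence $x\in P$. ∎

## 4. Realizing the shuffles

In this section all intervals are intervals of integers, so (D2) holds for every template below.

### Proof of Theorem A, (3) ⇒ (1)

We give a template such that $\mathcal S_a=X\cup Y$ whenever $C$ is tame and $a\in M$ is nonstandard. This suffices by Proposition 4. In the verifications, fix such $C$ and $a$, and recall that $I_0=\mathbb N$.

**Case $Y=\emptyset$.** Let $X$ be the range of $F$, where $P=\{\langle p,j\rangle:j<F(p)\}$ is $\Sigma_3$. Take $G$ from Lemma 5 and put
$$D(a,p,s)=\{j\in[0,s]:G(a,0,\langle p,i\rangle,s)\text{ for all }i\in[0,j]\},$$
with $0$ adjoined when $p=0$. This is a template.

If $p$ is standard and $0\le j<F(p)$, then finitely many applications of Lemma 5(a) give $j\in D_\infty(a,p)$.

Conversely, suppose $j\in D_\infty(a,p)$ and $(p,j)\ne(0,0)$. Then $G(a,0,\langle p,j\rangle,s)$ holds eventually. By Lemma 5(b), $p$ and $j$ are standard and $j<F(p)$. This conclusion also holds for $(p,j)=(0,0)$, since $F(0)\ge1$.

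So $D_\infty(a,p)=[0,F(p))$ for standard $p$, and $D_\infty(a,p)=\emptyset$ for nonstandard $p$. Hence $\mathcal S_a=X$.

**Case $Y\ne\emptyset$.** Define
$$\begin{aligned}
T_\omega(a,s)&=[0,\kappa(0,s)],& T_{\omega^*}(a,s)&=[-\kappa(0,s),0],\\
T_\zeta(a,s)&=[-\kappa(0,s),\kappa(0,s)],& T_\nu(a,s)&=[0,a].
\end{aligned}$$
Let $T_\rho^\infty$ be the set of elements that eventually belong to $T_\rho(a,s)$. Since $I_0=\mathbb N$, these four sets are $\mathbb N$, $-\mathbb N$, $\mathbb Z$ and $[0,a]$, respectively. So $T_\rho^\infty$ has type $\rho$, and so does $[0,k)\cup T_\rho^\infty$ for every standard $k\ge1$.

List $Y$ as $\rho_0,\dots,\rho_3$, allowing repetitions. Since $X$ is $\Sigma_4$, there are a computable sequence $(k_p)_{p\ge4}$ of positive integers and a $\Sigma_3$ set $P$ with
$$X=\{k_p:p\ge4,\ p\notin P\}.$$
Indeed, let $p$ code a size together with a candidate for the outer existential quantifier in the definition of $X$.

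Take $G$ from Lemma 5. For $p<4$, put $D(a,p,s)=T_{\rho_p}(a,s)$. For $p\ge4$, put
$$D(a,p,s)=\begin{cases}
\emptyset&\text{if }\kappa(0,s)\le p,\\
[0,k_p)\cup T_{\rho_0}(a,s)&\text{if }\kappa(0,s)>p\text{ and }G(a,0,p,s),\\
[0,k_p)&\text{otherwise.}
\end{cases}$$
This is a template. Its limits are as follows.

- For $p<4$, the limit has type $\rho_p$.
- For nonstandard $p$, we have $p\notin I_0$. The first case occurs cofinally, so the limit is empty.
- For standard $p\ge4$ in $P$, the second case holds eventually, by Lemma 5(a). The limit has type $\rho_0$.
- For standard $p\ge4$ outside $P$, the first case eventually stops occurring. By Lemma 5(b), the third case occurs cofinally. The limit is $[0,k_p)$.

Hence $\mathcal S_a=X\cup Y$. ∎

### Proof of Theorem C, (1) ⇒ (2)

Now $I_0$ may be larger than $\mathbb N$. We let each label guess a parameter $d$ with $I_d=\mathbb N$. The guess $d=c$ is correct. Wrong guesses do no harm, because Lemma 5(a) holds for every $d$.

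Take $G$ from Lemma 5 for the $\Sigma_3$ set $P=\mathbb N\setminus X$. Let $p\mapsto(k_p,d_p)$ be a computable bijection from the positive integers to the pairs with $k_p\ge1$ and $d_p\ge0$. By (T), it extends to such a bijection in $M$. Define a template by $D(a,0,s)=[0,a]$ and, for $p\ge1$,
$$D(a,p,s)=\begin{cases}[0,k_p+a]&\text{if }G(a,d_p,k_p,s),\\ [0,k_p)&\text{otherwise.}\end{cases}$$

Let $C$ be any cohesive set, and let $a\in M$ be nonstandard. The label $0$ gives type $\nu$. Consider $p\ge1$.

If $G(a,d_p,k_p,s)$ holds eventually, the limit is $[0,k_p+a]$, of type $\nu$. Otherwise the limit is $[0,k_p)$. In that case, either $k_p$ is nonstandard and the type is again $\nu$, or $k_p$ is standard and Lemma 5(a) gives $k_p\in X$. Thus $\mathcal S_a\subseteq X\cup\{\nu\}$.

Given $k\in X$, choose $p\in M$ with $(k_p,d_p)=(k,c)$. By Lemmas 1(b) and 5(b), $G(a,c,k,s)$ does not hold eventually. So this label gives type $k$.

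Hence $\mathcal S_a=X\cup\{\nu\}$, and Proposition 4 applies. ∎

## 5. Proof of Theorem B

Suppose $C$ is not tame, as witnessed by $\alpha$ and $\beta$. Then $\alpha(n)\to\infty$ along $C$. Let $K=\{e:\varphi_e(0)\text{ halts}\}$, so $K\equiv_T0'$. For almost all $n\in C$, running the computations $\varphi_e(0)$ with $e<\alpha(n)$ for $\beta(n)$ steps correctly determines $K{\restriction}\alpha(n)$.

It follows that $C\ge_T0'$. We also obtain:

**(∗)** For every total $f\le_T0'$ there is a partial computable map $n\mapsto f_n$ such that $f_n$ is a finite initial segment of $f$ for almost all $n\in C$, and $|f_n|\to\infty$ along $C$.

To get $f_n$, run a fixed reduction of $f$ to $K$ for $\alpha(n)$ steps on each input below $\alpha(n)$, using the finite oracle just computed. Output the longest initial segment on which it converges.

**Part (1).** Let $\mathcal L$ be a computable copy of $\omega$. Its successor relation is $\Pi_1$, so the function $f$ listing $\mathcal L$ in increasing order is $0'$-computable. Apply (∗).

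The property "this finite sequence lists an initial segment of $\mathcal L$ in increasing order" is $\Pi_1$. By (Ł), it holds in $M$ of $[n\mapsto f_n]$. The length $b$ of this sequence is nonstandard. So $\mathcal L^M$ has an initial segment isomorphic to $[0,b)\cong\nu$, and hence one of type $\omega+\zeta\eta$.

If $X\cup Y\ne\{\zeta\}$, then points lacking an immediate predecessor or an immediate successor are coinitial in $\sigma(X\cup Y)$. So $\omega+\sigma(X\cup Y)$ has no initial segment of type $\omega+\zeta\eta$.

**Part (2).** Recall that a set has PA degree relative to $0''$ if it computes some $h\colon\mathbb N\to\{0,1\}$ with $h(e)\ne\varphi_e^{0''}(e)$ whenever the latter converges. No such $h$ is computable from $0''$.

Continue to assume that $C$ is not tame. Let $(A_s)$ be a $0'$-computable approximation to $0''$. Put $f(\langle e,s\rangle)=1$ if $\varphi_e^{A_s}(e)$ halts within $s$ steps with output $0$, and $f(\langle e,s\rangle)=0$ otherwise. If $\varphi_e^{0''}(e)$ converges, then $\lim_sf(\langle e,s\rangle)$ exists and differs from it.

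Apply (∗) to $f$. When $f_n$ is defined, let $g(e,n)=f_n(\langle e,s\rangle)$ for the largest $s$ with $\langle e,s\rangle<|f_n|$, and let $g(e,n)=0$ if there is no such $s$. By cohesiveness,
$$h(e)=\lim_{n\in C}g(e,n)\in\{0,1\}$$
exists for every $e$. The finitely many exceptional $n$ in (∗) do not depend on $e$, so $h\le_TC'$ by the limit lemma. Since $|f_n|\to\infty$ along $C$, we have $h(e)\ne\varphi_e^{0''}(e)$ whenever the latter converges.

Thus every $Z\ge_TC$ computes $0'$ and has a jump of PA degree relative to $0''$. In particular, $C$ is not $\Delta_2$.

For the converse we use a theorem of Jockusch and Stephan [6]: if $Z'$ has PA degree relative to $0'$, then $Z$ computes an infinite set that no computable set splits into two infinite pieces.

Suppose $Z\ge_T0'$ and $Z'$ has PA degree relative to $0''$. By that theorem relativized to $0'$, the set $Z$ computes an infinite set $U$ that no $0'$-computable set splits. Put
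$$C=\{\langle u,B(u)\rangle:u\in U\}\le_TZ.$$
For each c.e. set $W$, the set $\{u:\langle u,B(u)\rangle\in W\}$ is $0'$-computable. So $C$ is cohesive. The two coordinate projections show that it is not tame. ∎

## 6. Upper bounds and the remaining proofs

For $X$ and $Y$ as in Theorem A, both $\omega+\sigma(X\cup Y)$ and $\omega+\zeta\eta+\sigma(X\cup Y)$ have $X$ as their set of finite block sizes.

The next lemma is essentially known [1, 5, 7]. We include a proof to cover all the sets $Y$ that we use.

**Lemma 6.** *Let $Z$ be an oracle, and let $X,Y$ be as in Theorem A.*

- (a) *If a linear order $\mathcal A$ and its successor relation are $Z$-computable, then $\operatorname{Bl}(\mathcal A)$ is $\Sigma_2(Z)$. If moreover $\mathcal A\cong\omega+\sigma(X)$, then $X$ is $Z$-limitwise monotonic.*
- (b) *Suppose that $Y\ne\emptyset$ and $X$ is $\Sigma_3(Z)$, or that $Y=\emptyset$ and $X$ is $Z'$-limitwise monotonic. Then $\sigma(X\cup Y)$ has a $Z$-computable copy.*

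*Proof.* (a) The block of $x$ has more than $j$ elements exactly when $x$ belongs to a chain of $j+1$ successive points. This relation is c.e. in $Z$, so $\operatorname{Bl}(\mathcal A)$ is $\Sigma_2(Z)$.

For the second assertion, fix a point outside the initial $\omega$. List the points above it $Z$-computably, and let $F(p)$ be the size of the block of the $p$th point. Then $F$ has range $X$, and the relation $j<F(p)$ is c.e. in $Z$.

(b) Use Lemma 3 in $\mathbb N$, relative to $Z$, omitting the parameter $a$.

Suppose $Y=\emptyset$. Take $F$ with range $X$ and a $Z$-computable relation $R$ such that $j<F(p)$ if and only if $R(p,j,s)$ holds for almost all $s$. The template
$$D(p,s)=\{0\}\cup\{j\in\mathbb N:j\le s\wedge\forall i\le j\ R(p,i,s)\}$$
has a limit of size $F(p)$ at label $p$.

Suppose $Y=\{\rho_0,\dots,\rho_3\}$. Choose a computable sequence $(k_p)$ of positive integers and a $Z$-computable relation $R$ with
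$$X=\{k_p:p\ge4\text{ and }R(p,s)\text{ holds for infinitely many }s\}.$$
For $p<4$, embed the usual copy of $\rho_p$ computably into $\mathbb Q$, with image $J_p\ni0$. Let $(J_{p,s})_s$ be a computable increasing enumeration of $J_p$ by finite sets containing $0$. Choose $k$-element convex subsets $N_k\subseteq J_0$, computably in $k$, inside a fixed infinite block.

Put $D(p,s)=J_{p,s}$ for $p<4$. For $p\ge4$, put $D(p,s)=N_{k_p}$ if $R(p,s)$ holds, and $D(p,s)=N_{k_p}\cup J_{0,s}$ otherwise. For $p\ge4$, the intersection of two consecutive values is either the earlier value or the convex set $N_{k_p}$. So $D$ is a template.

The limit is $J_p$ for $p<4$. For $p\ge4$, it is $N_{k_p}$ if $R(p,s)$ holds infinitely often, and $J_0$ otherwise. The set of limit types is $X\cup Y$. ∎

### End of the proof of Theorem A

We proved (3) ⇒ (1) in Section 4. The implication (1) ⇒ (2) holds because $\Delta_2$ cohesive sets exist, by Friedberg's maximal set theorem [11, Theorem X.3.3], and are tame by Theorem B.

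For (2) ⇒ (3), let $C$ be $\Delta_2$ and cohesive. The statements "$C\setminus W_e$ is finite" and "$C\cap W_e$ is finite" are both $\Sigma_3$ in $e$, and they are complementary. So $0''$ decides them.

Hence $0''$ decides which indices represent elements of $M$. By (Ł), it also decides $\Sigma_1$ and $\Pi_1$ statements about those elements. Choosing the least index in each class gives a copy of $\prod_C\mathcal A$ whose domain, order and successor relation are $0''$-computable (compare [4, Proposition 3.2]). Lemma 6(a) with $Z=0''$ gives (3).

A $0'$-computable order has a $0''$-computable successor relation, so Lemma 6(a) also gives (4) ⇒ (3). Finally, Lemma 6(b) with $Z=0'$ gives (3) ⇒ (4). ∎

### End of the proof of Theorem C

We proved (1) ⇒ (2) in Section 4, and (2) ⇒ (3) is immediate. The next lemma gives (3) ⇒ (1).

**Lemma 7.** *For a computable linear order $\mathcal A$, the union of the sets $\operatorname{Bl}(\prod_C\mathcal A)$ over all cohesive $C$ is $\Pi_3$. The union is unchanged if $C$ ranges only over $\Pi_2$ cohesive sets.*

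*Proof.* An increasing tuple $x_1\prec\dots\prec x_k$ is a block exactly when, for every point $y$:

- $y$ is not strictly between $x_i$ and $x_{i+1}$ for any $i$;
- if $y\prec x_1$, there is a point strictly between $y$ and $x_1$;
- if $x_k\prec y$, there is a point strictly between $x_k$ and $y$.

So there is a computable relation $\theta$ such that, for every standard $k\ge1$ and every cohesive $C$,
$$k\in\operatorname{Bl}(\mathcal A^M)\iff M\models\exists x\,\forall y\,\exists z\ \theta(k,x,y,z).$$
Let $\pi$ be the first projection of the pairing function, and put
$$V_{k,e}=\{n:\varphi_e(n)\text{ diverges, or }\exists z\ \theta(k,\pi(n),\varphi_e(n),z)\}.$$
These sets are uniformly $0'$-computable. The following is therefore a $\Pi_3$ condition on $k$:
$$\forall m\ \exists n>m\ \forall e<m\ (n\in V_{k,e}).\tag{†}$$

Suppose $k\in\operatorname{Bl}(\prod_C\mathcal A)$, with witness $x=[\alpha]$. Put $\beta(n)\simeq\langle\alpha(n),n\rangle$, and fix $e$. By cohesiveness, $\varphi_e\circ\beta$ either diverges on almost all of $C$ or represents an element of $M$. In both cases $\beta(n)\in V_{k,e}$ for almost all $n\in C$, using (Ł) in the second case. Since $\beta$ is injective, (†) follows.

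Conversely, suppose (†) holds. Using $0'$, choose $n_0<n_1<\cdots$ with $n_m\in V_{k,e}$ for all $e<m$. This infinite $\Delta_2$ set has a $\Pi_2$ cohesive subset $C$, by Friedberg's theorem relativized to $0'$ (see [9, §3]). Each $V_{k,e}$ contains almost all of $C$. So for every $y=[\varphi_e]\in M$, fact (Ł) gives
$$M\models\exists z\ \theta(k,[\pi],y,z).$$
Hence $k\in\operatorname{Bl}(\prod_C\mathcal A)$. ∎

### Proof of Corollary D

Apply Theorem C to a $\Pi_3$-complete set $X\subseteq\mathbb N\setminus\{0\}$, obtaining $\mathcal L$. Fix any cohesive set $C$.

Suppose $Z$ computes a copy of $\prod_C\mathcal L$. Its successor relation is $Z'$-computable. By Lemma 6(a), $X$ is $\Sigma_3(Z)$, that is, c.e. in $Z''$. The complement of $X$ is $\Sigma_3$, so it too is c.e. in $Z''$. Hence $0'''\equiv_TX\le_TZ''$.

Conversely, if $Z''\ge_T0'''$, then $X$ is $\Sigma_3(Z)$. By Lemma 6(b), $Z$ computes a copy of $\sigma(X\cup\{\nu\})$. It therefore computes a copy of $\iota_C+\sigma(X\cup\{\nu\})\cong\prod_C\mathcal L$. ∎
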